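\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\title{A short proof of the asymptotic stability of the contact--rarefaction
composite wave in viscoelasticity with non-convex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscoelastic bar whose stress is linear on an interval of strains,
convex above it and concave below it. Guo, Hou, Qiu and Xu showed that a weak
composite wave, formed by a viscous contact wave and a rarefaction wave of the
same family, is stable under small $H^1$ perturbations. We give a short,
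self-contained proof of their theorem. The main observation is that the strain of
a suitable ansatz decreases in time, up to an integrable error. The basic energy
estimate then closes by itself, and no weighted Poincar\'e inequality is needed.
The interaction of the two waves is bounded by one cut at an explicit point, and
the strain gradient by an ordinary differential equation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The viscoelastic system}

This paper concerns the large-time behavior of solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t-\sigma(v)_x=\mu u_{xx},\qquad (x,t)\in\R\times\R_+,
\end{aligned}\right.
\end{equation}
with initial data
\begin{equation}\label{data}
(v,u)(x,0)=(v_0,u_0)(x)\to(v_\pm,u_\pm)\quad\text{as }x\to\pm\infty .
\end{equation}
Here $v$ is the strain, $u$ is the velocity and $\mu>0$ is a constant. Systems of
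this type approximate the dynamics of materials with fading memory, see Liu
\cite{Liu}. The stress $\sigma\in C^1(\R)\cap C^3[a,\infty)$ satisfies
\begin{equation}\label{sigma}
\left\{\begin{aligned}
&\sigma''(v)>0, && v\in[a,\infty),\\
&\sigma(v)=bv, && v\in(-a,a),\\
&\sigma''(v)<0, && v\in(-\infty,-a],
\end{aligned}\right.
\end{equation}
where $a,b>0$ and the second derivatives at $\pm a$ are one-sided. This is the
setting of Guo--Hou--Qiu--Xu \cite{GHQX}, where the $C^3$ regularity is stated in
Lemma 2.1.

\subsection{Wave propagation with non-convex flux: earlier results}

For a stress with an inflection point, the stability of viscous shocks of
\eqref{eq} was proved by Kawashima--Matsumura \cite{KM}, Matsumura--Mei \cite{MM}
and Mei--Nishihara \cite{MeiN}. Recently, Huang--Wang--Zhang \cite{HWZ} treated a
shock and a rarefaction wave of different families. The energy method for
rarefaction waves of genuinely nonlinear fields goes back to Matsumura--Nishihara
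\cite{MN}. For the Navier--Stokes equations, viscous contact waves were studied by
Huang--Matsumura--Xin \cite{HMX}, and their superposition with rarefaction waves
of the other families by Huang--Li--Matsumura \cite{HLM}.

When the flux is linear on an interval, a single family can carry a contact wave
attached to a rarefaction wave. Matsumura--Yoshida \cite{MY} proved the stability
of this pattern for scalar viscous conservation laws. See Yoshida \cite{Y} for
nonlinear viscosity, and He--Huang--Wang--Xu \cite{HHWX} for decay rates in the
Jin--Xin model. For the system \eqref{eq}, \eqref{sigma} the result is due to
\cite{GHQX}, and we know of no other proof of it.

\subsection{Two waves in one characteristic field: difficulties and simplifications}

\begin{flushleft}
\textbf{Informal statement.} A weak contact--rarefaction wave of \eqref{eq}
attracts, uniformly in $x$, every solution that starts close to it in $H^1$.
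\end{flushleft}

The proof in \cite{GHQX} has three main parts. We remove the longest one and
shorten the other two.

\begin{itemize}
\item \emph{The critical term.}
The contact wave is built from an increasing solution $\Xi$ of
$\Xi_t=-\sqrt b\,\Xi_x+\frac\mu2\Xi_{xx}$. In the energy identity, $\Xi_t$
multiplies a nonnegative quantity. In \cite{GHQX} the two terms of $\Xi_t$ are
treated separately. The second leads to a critical space-time integral, which is
controlled by a weighted Poincar\'e inequality modeled on \cite{HLM}, with a
four-case analysis of the stress \cite[Lemmas 4.1 and 4.2]{GHQX}. We keep the two
terms together. Because the wave speed $\sqrt b$ is not zero, completing a square
gives the one-sided bound $\Xi_t\le C(1+t)^{-3/2}$. The critical integral never
appears.

\item \emph{The interaction of the waves.}
Following \cite{MY}, the argument in \cite[Section 3]{GHQX} splits the line near
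the point where the profile crosses the value $a$. This requires locating two
implicitly defined curves. We keep the ideas of splitting the line and using
monotonicity, but prove an inequality that holds for \emph{every} splitting point.
A crude explicit choice then suffices. For this we put the gradient correction of
the contact wave entirely in the velocity, as is done for the Navier--Stokes
equations in \cite{HMX,HLM}. The strain of the ansatz is then monotone in $x$.

\item \emph{The derivative estimates.}
Our basic estimate does not involve the strain gradient, so there is no coupled
system of estimates and no a priori assumption. The strain gradient is recovered
afterwards from a damped ordinary differential equation. This device is classical:
the combination $\mu v_x-u$ goes back to Kanel' \cite{Ka}, and pointwise equations
of this kind were used in viscoelasticity by Andrews \cite{An} and Pego \cite{Pe}.
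\end{itemize}

Section \ref{sec2} describes the composite wave and states the theorem. Section
\ref{sec3} bounds the error of the ansatz, and Section \ref{sec4} proves
stability. Beyond calculus, we use only the $L^2$ theory of the linear heat
equation and the contraction principle.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|=\|\cdot\|_{L^2(\R)}$, $c=\sqrt b$
and $\delta=v_+-v_-$. We always assume $\delta\le a/2$. Constants $C$ depend only
on $\sigma$ and $\mu$.

\section{The composite wave and the main result}\label{sec2}

\subsection{The Riemann solution of the inviscid system}

For $v>-a$, the second characteristic speed of the inviscid system is
$\lambda(v)=\sqrt{\sigma'(v)}$. We consider end states with
\begin{equation}\label{states}
-a<v_-<a\le v_+,\qquad u_--u_+=\int_{v_-}^{v_+}\lambda(s)\,ds .
\end{equation}
This is Case 1 of \cite{GHQX}; see Remark \ref{rem1}. Put $u_a=u_--c(a-v_-)$. The
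states $(v_-,u_-)$ and $(a,u_a)$ satisfy the Rankine--Hugoniot condition and are
joined by a contact discontinuity of speed $c$. A $2$-rarefaction wave, whose left
edge also has speed $c$, joins $(a,u_a)$ to $(v_+,u_+)$.

\subsection{Construction of the two waves}

\subsubsection{The smooth rarefaction wave}

As in \cite{MN}, let $w$ solve
\[
w_t+ww_x=0,\qquad
w(x,0)=w_0(x)=\frac{\lambda(v_+)+c}{2}+\frac{\lambda(v_+)-c}{2}\tanh x ,
\]
and define $v^r\in[a,v_+]$ and $u^r$ by
\[
\lambda(v^r)=w,\qquad u^r=u_a-\int_a^{v^r}\lambda(s)\,ds .
\]
Then
\begin{equation}\label{req}
v^r_t=u^r_x=-\lambda(v^r)v^r_x,\qquad u^r_t=\sigma(v^r)_x .
\end{equation}
The following facts are standard \cite{MN,MY}. We include the proof.

\begin{Lem}[Properties of the rarefaction wave]\label{lemR}
For $t>0$ and $\ell>0$:

(1) $v^r_x\ge0$, $v^r_t\le0$ and $\|v^r_x\|_{L^1}\le\delta$.

(2) $\|v^r_x\|_{L^\infty}+\|u^r_{xx}\|_{L^1}\le C\min\{\delta,t^{-1}\}$ and
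$\|u^r_{xx}\|_{L^\infty}\le C\delta$.

(3) $v^r(ct+\ell,t)-a\le C(\ell/t+e^{-2\ell})$.
\end{Lem}

\begin{proof}
On the characteristic $x=y+tw_0(y)$ we have
\[
w=w_0(y),\qquad w_x=\frac{w_0'(y)}{1+tw_0'(y)},\qquad
w_{xx}=\frac{w_0''(y)}{(1+tw_0'(y))^3}.
\]
Hence $0\le w_x\le C\min\{\delta,t^{-1}\}$, $\|w_x\|_{L^1}\le C\delta$ and
$|w_{xx}|\le C\delta$. Since $w_{xx}$ changes sign only at $y=0$, also
$\|w_{xx}\|_{L^1}\le2\|w_x\|_{L^\infty}$. Now $v^r$ and $u^r-u_a$ are fixed $C^2$
functions of $w\in[c,\lambda(2a)]$, the first of them increasing. So
$0\le v^r_x\le Cw_x$ and $|u^r_{xx}|\le C(|w_{xx}|+w_x^2)$. With \eqref{req}, this
gives (1) and (2).

At $x=ct+\ell$ we have $t(w-c)=\ell-y$. If $y\ge-\ell$, then $w-c\le2\ell/t$. If
$y<-\ell$, then $w-c\le w_0(-\ell)-c\le Ce^{-2\ell}$. Since $v^r-a\le C(w-c)$,
(3) follows.
\end{proof}

\subsubsection{The viscous contact wave}

Let
\[
\Xi(x,t)=v_-+\frac{a-v_-}{\sqrt\pi}\int_{-\infty}^{\xi}e^{-s^2}ds,
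\qquad \xi=\frac{x-ct}{\sqrt{2\mu(1+t)}} .
\]
This function increases in $x$ from $v_-$ to $a$ and solves
\begin{equation}\label{heat}
\Xi_t+c\,\Xi_x=\frac\mu2\,\Xi_{xx}.
\end{equation}
Part (3) of the next lemma is what replaces the weighted Poincar\'e inequality.

\begin{Lem}[Properties of $\Xi$]\label{lemC}
For $t\ge0$ and $\ell>0$:

(1) $\|\partial_x^k\Xi\|_{L^p}\le C\delta(1+t)^{-\frac k2+\frac1{2p}}$ for
$k=1,2,3$ and $p=1,2,\infty$.

(2) $a-\Xi(ct+\ell,t)\le\delta\,e^{-\ell^2/(2\mu(1+t))}$.

(3) $\Xi_t\le C\delta(1+t)^{-3/2}$ on $\R$.
\end{Lem}

\begin{proof}
Part (1) follows by scaling, and (2) from
$\int_\xi^\infty e^{-s^2}ds\le\frac{\sqrt\pi}2e^{-\xi^2}$ for $\xi\ge0$. For (3),
put $\theta=\frac{x-ct}{2(1+t)}$, so that $\xi_t=-(c+\theta)\xi_x$. Since
$(\theta+2c)^2\ge0$ and $\Xi_x>0$,
\[
\Xi_t=-(c+\theta)\,\Xi_x\le\frac{\theta^2}{4c}\,\Xi_x
=\frac{\mu\,\xi^2}{8c(1+t)}\cdot\frac{(a-v_-)e^{-\xi^2}}{\sqrt{2\pi\mu(1+t)}}
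\le C\delta(1+t)^{-3/2}. \qedhere
\]
\end{proof}

The viscous contact wave of \cite{GHQX}, written there with the normalization
$u_a=-ca$, is
\[
v^c=\Xi+\frac{\mu}{4c}\,\Xi_x,\qquad u^c=u_a+c(a-\Xi)+\frac\mu4\,\Xi_x .
\]
The composite wave is
\begin{equation}\label{hat}
\hat v=v^c+v^r-a,\qquad \hat u=u^c+u^r-u_a ,
\end{equation}
and $(\hat v_0,\hat u_0)$ denotes its value at $t=0$.

\subsection{Main result}

We use the same solution space as \cite{GHQX}:
\[
\mathbb X(0,T)=\bigl\{(\phi,\psi)\in C([0,T];H^1):\ \psi_x\in L^2(0,T;H^1)\bigr\}.
\]

\begin{Thm}[{cf.\ \cite[Theorem 2.2]{GHQX}}]\label{mt}
Let $\sigma$ satisfy \eqref{sigma}. There is $\epsilon_0>0$, depending only on
$\sigma$ and $\mu$, with the following property. If the end states satisfy
\eqref{states} and
\begin{equation}\label{small}
\delta+\|(v_0-\hat v_0,u_0-\hat u_0)\|_{H^1}\le\epsilon_0,
\end{equation}
then \eqref{eq}, \eqref{data} has a unique global solution with
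$(v-\hat v,u-\hat u)\in\mathbb X(0,T)$ for all $T>0$, and
\begin{equation}\label{conv}
\lim_{t\to\infty}\,\sup_{x\in\R}|(v-\hat v,u-\hat u)(x,t)|=0 .
\end{equation}
Moreover,
\begin{equation}\label{bound}
\sup_{t\ge0}\|(v-\hat v,u-\hat u)(t)\|_{H^1}\le C\kappa,\qquad
\kappa:=\|(v_0-\hat v_0,u_0-\hat u_0)\|_{H^1}+\delta^{1/24}.
\end{equation}
\end{Thm}

\begin{Rem}\label{rem1}
In \cite{GHQX} the relation between the end states is displayed as a
Rankine--Hugoniot condition. The wave constructed there uses that condition for
the contact part and the rarefaction curve for the rest, which is \eqref{states}.
No case is lost by this formulation. Indeed
$\hat u_0(-\infty)-\hat u_0(+\infty)=\int_{v_-}^{v_+}\lambda$, so the equality in
\eqref{states} is forced by \eqref{data} and $u_0-\hat u_0\in H^1$.
\end{Rem}

\begin{Rem}
In \eqref{small} and \eqref{conv}, the smooth rarefaction wave may be replaced by
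the centered fan evaluated at $x/(1+t)$. The two differ by $O(\delta^{1/2})$ in
$H^1$ at $t=0$, and their difference tends to zero uniformly in $x$ as
$t\to\infty$ \cite{MN}.
\end{Rem}

\begin{Rem}
The bound \eqref{bound} is a small addition to \cite{GHQX}, where the right side
of the corresponding estimate does not tend to zero with the data.
\end{Rem}

\section{The interaction of the two waves}\label{sec3}

We compare the solution with the ansatz
\begin{equation}\label{ansatz}
V=\Xi+v^r-a,\qquad U=u^r+c(a-\Xi)+\frac\mu2\,\Xi_x .
\end{equation}
It differs from the composite wave by
\begin{equation}\label{diff}
(V-\hat v,\,U-\hat u)=\frac\mu4\Bigl(-\frac1c,\,1\Bigr)\Xi_x .
\end{equation}
This difference lies in $\mathbb X(0,T)$ for every $T$. By Lemma \ref{lemC}(1), it
has $H^1$ norm at most $C\delta$ and tends to zero uniformly. So it suffices to
prove \eqref{conv} and \eqref{bound} for $(v-V,u-U)$.

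By Lemmas \ref{lemR}(1) and \ref{lemC}(3),
\begin{equation}\label{mono}
v_-\le V\le v^r\le v_+,\qquad V_x\ge0,\qquad V_t\le C\delta(1+t)^{-3/2}.
\end{equation}
From \eqref{req} and \eqref{heat} we get $V_t=U_x$ and
\begin{equation}\label{Ut}
U_t=\sigma(v^r)_x+b\,\Xi_x-c\mu\,\Xi_{xx}+\frac{\mu^2}4\,\Xi_{xxx}.
\end{equation}
The same two lemmas therefore give
\begin{equation}\label{grad}
\|(V_x,U_t)(t)\|\le C\delta,\qquad
\|(V_x,U_t)(t)\|_{L^\infty}\le C(1+t)^{-1/2}.
\end{equation}

Let $g(s)=\sigma(s)-bs$ for $s\in[0,2a]$, and let $L=\max_{[a,2a]}\sigma''$. Then
$g$ is nondecreasing, $g=0$ on $[0,a]$, and $g'$ is $L$-Lipschitz. Subtracting
$\sigma(V)_x+\mu U_{xx}$ from \eqref{Ut}, we find
\begin{equation}\label{Veq}
V_t-U_x=0,\qquad U_t-\sigma(V)_x=\mu U_{xx}+H,
\end{equation}
where
\[
H=-I-\mu u^r_{xx}-\frac{\mu^2}4\,\Xi_{xxx},\qquad I=\bigl(g(V)-g(v^r)\bigr)_x .
\]

\begin{Lem}\label{lemH}
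For $t>0$ we have $\|H(t)\|\le C\delta$ and
$\|H(t)\|_{L^1}\le C\min\{\delta,t^{-4/5}\}$. Consequently,
\begin{equation}\label{Hint}
\int_0^\infty\|H(t)\|_{L^1}^{4/3}\,dt\le C\delta^{1/12}.
\end{equation}
\end{Lem}

\begin{proof}
Since $I=(g'(V)-g'(v^r))v^r_x+g'(V)\Xi_x$, we have
\begin{equation}\label{Ipt}
|I|\le L(a-\Xi)\,v^r_x+L\delta\,\Xi_x .
\end{equation}
With Lemmas \ref{lemR} and \ref{lemC}, this bounds $H$ by $C\delta$ in $L^1$ and in
$L^\infty$, hence in $L^2$. These lemmas also give
$\|(u^r_{xx},\Xi_{xxx})\|_{L^1}\le C/t$. It remains to show that
$\|I\|_{L^1}\le Ct^{-4/5}$ for $t\ge1$.

Fix $t$ and any $X\in\R$. By \eqref{mono}, $g(V)$ and $g(v^r)$ are nondecreasing in
$x$, and $0\le g(V)\le g(v^r)\le\frac L2(v^r-a)^2$. Thus
\[
\int_{-\infty}^X|I|\,dx\le\int_{-\infty}^X\bigl(g(V)+g(v^r)\bigr)_x\,dx
\le L\bigl(v^r(X,t)-a\bigr)^2 .
\]
Since $a-\Xi$ is decreasing in $x$, \eqref{Ipt} gives
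\[
\int_X^\infty|I|\,dx\le2L\delta\,\bigl(a-\Xi(X,t)\bigr).
\]
Take $X=ct+t^{3/5}$. By Lemmas \ref{lemR}(3) and \ref{lemC}(2), for $t\ge1$,
\[
\|I\|_{L^1}\le C\bigl(t^{-2/5}+e^{-2t^{3/5}}\bigr)^2+Ce^{-t^{1/5}/(4\mu)}
\le Ct^{-4/5}.
\]
Finally, $\int_0^\infty\min\{\delta,t^{-4/5}\}^{4/3}dt=16\,\delta^{1/12}$, which
proves \eqref{Hint}.
\end{proof}

\section{Stability analysis}\label{sec4}

We first modify the stress: we keep $\sigma$ on $[0,2a]$ and continue it by its
tangent lines at $0$ and $2a$. This is a common device; compare \cite{Y,HHWX}. It
does not affect Section \ref{sec3}. \emph{Until the final step, $\sigma$ denotes the
modified stress.} With $M=\sigma'(2a)$, we have on all of $\R$:
\begin{equation}\label{mod}
\sigma\text{ is convex},\qquad b\le\sigma'\le M,\qquad
\sigma'\text{ is $L$-Lipschitz}.
\end{equation}

Put $(\phi,\psi)=(v-V,u-U)$ and $F=\sigma(V+\phi)-\sigma(V)$. By \eqref{Veq}, the
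Cauchy problem becomes
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\phi_t=\psi_x,\\
&\psi_t-\mu\psi_{xx}=F_x-H,\\
&(\phi,\psi)(\cdot,0)=(\phi_0,\psi_0),
\end{aligned}\right.
\end{equation}
and $\|(\phi_0,\psi_0)\|_{H^1}\le C\kappa$ by \eqref{diff}. None of the four lemmas
below requires $\kappa$ to be small. The first is routine.

\begin{Lem}[Global existence]\label{lemE}
Problem \eqref{pert} has a unique solution in $\mathbb X(0,T)$ for every $T>0$. It
satisfies, for almost every $t$,
\begin{equation}\label{psix}
\frac{d}{dt}\|\psi_x\|^2+\mu\|\psi_{xx}\|^2
\le\frac1\mu\bigl(M\|\phi_x\|+C\delta\bigr)^2 .
\end{equation}
\end{Lem}

\begin{proof}
Let $T\le\mu/(2M)$, and let $\phi\in C([0,T];L^2)$ with $\sup_t\|\phi_x\|<\infty$ be
given. Since $|F_x|\le M|\phi_x|+M|V_x|$, we have
$\|F_x-H\|\le M\|\phi_x\|+C\delta$. So the heat equation in \eqref{pert} has a
unique solution $\psi\in C([0,T];H^1)\cap L^2(0,T;H^2)$ with initial value
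$\psi_0$. Testing it with $-\psi_{xx}$ gives \eqref{psix}.

Define $\mathcal S\phi=\phi_0+\int_0^t\psi_x\,d\tau\in C([0,T];H^1)$. By
\eqref{psix} and the Cauchy--Schwarz inequality in time,
\[
\sup_t\|(\mathcal S\phi)_x\|\le K+\frac{MT}\mu\sup_t\|\phi_x\|,
\]
with $K$ independent of $\phi$. Hence $\mathcal S$ preserves the closed subset
$\{\sup_t\|\phi_x\|\le2K\}$ of $C([0,T];L^2)$. For two inputs $\phi_1,\phi_2$, test
the difference of the heat equations with $\bar\psi=\psi_1-\psi_2$. This gives
$\frac d{dt}\|\bar\psi\|^2+\mu\|\bar\psi_x\|^2\le\mu^{-1}M^2\|\phi_1-\phi_2\|^2$, so
\[
\sup_t\|\mathcal S\phi_1-\mathcal S\phi_2\|
\le\frac{MT}\mu\sup_t\|\phi_1-\phi_2\|\le\frac12\sup_t\|\phi_1-\phi_2\| .
\]
This proves existence and uniqueness on $[0,T]$. The time step does not depend on
the data, so we can repeat it indefinitely.
\end{proof}

The next estimate is the relative energy argument of \cite{MN}. It applies
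directly because of \eqref{mono} and \eqref{Hint}.

\begin{Lem}[Basic energy estimate]\label{lemB}
We have
\begin{equation}\label{basic}
\sup_{t\ge0}\|(\phi,\psi)(t)\|^2+\int_0^\infty\|\psi_x\|^2\,dt\le C\kappa^2 .
\end{equation}
\end{Lem}

\begin{proof}
Let
\[
\Phi=\int_V^{V+\phi}\bigl(\sigma(s)-\sigma(V)\bigr)ds,\qquad
E(t)=\int_\R\Bigl(\Phi+\frac12\psi^2\Bigr)dx .
\]
By \eqref{mod}, $\frac b2\phi^2\le\Phi\le\frac M2\phi^2$. We have
$\Phi_t=F\psi_x+V_t(F-\sigma'(V)\phi)$. Testing the second equation of \eqref{pert}
with $\psi$ therefore gives
\begin{equation}\label{id}
E'+\mu\|\psi_x\|^2=\int_\R V_t\bigl(F-\sigma'(V)\phi\bigr)dx-\int_\R H\psi\,dx .
\end{equation}
Again by \eqref{mod}, $0\le F-\sigma'(V)\phi\le\frac L2\phi^2$. So only an upper
bound for $V_t$ is needed, and by \eqref{mono} the first integral is at most
$C\delta(1+t)^{-3/2}E$. For the second, we use
$\|\psi\|_{L^\infty}^2\le\|\psi\|\|\psi_x\|$ and Young's inequality:
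\[
\Bigl|\int_\R H\psi\,dx\Bigr|\le\|H\|_{L^1}\|\psi\|^{1/2}\|\psi_x\|^{1/2}
\le\frac\mu2\|\psi_x\|^2+C\|H\|_{L^1}^{4/3}\|\psi\|^{2/3}.
\]
Since $\|\psi\|^{2/3}\le1+2E$, we arrive at
\begin{equation}\label{gron}
E'+\frac\mu2\|\psi_x\|^2\le k(t)(1+E),\qquad
k(t)=C\delta(1+t)^{-3/2}+C\|H(t)\|_{L^1}^{4/3}.
\end{equation}
By \eqref{Hint}, $\int_0^\infty k\,dt\le C\delta^{1/12}$. Gronwall's inequality
gives $1+E(t)\le C(1+E(0))$. Integrating \eqref{gron}, we conclude that
\[
E(t)+\frac\mu2\int_0^t\|\psi_x\|^2d\tau
\le E(0)+C\delta^{1/12}\bigl(1+E(0)\bigr)\le C\kappa^2. \qedhere
\]
\end{proof}

\begin{Lem}[The strain gradient]\label{lemG}
Let $\beta=b/\mu$ and $z_0=\mu v_{0x}-\psi_0$. For every $t$ and almost every $x$,
\begin{equation}\label{phix}
|\phi_x|\le Ce^{-\beta t}|z_0|+CR,
\end{equation}
where
\[
R(x,t)=|\psi|+|V_x|+\int_0^te^{-\beta(t-\tau)}\bigl(|\psi|+|U_t|\bigr)(x,\tau)\,d\tau .
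\]
In particular, $\sup_{t\ge0}\|\phi_x(t)\|\le C\kappa$.
\end{Lem}

\begin{proof}
Put $z=\mu v_x-\psi$. By \eqref{eq}, $z_t=\mu u_{xx}-u_t+U_t=U_t-\sigma'(v)v_x$.
Since $\mu v_x=z+\psi$, this reads
\[
z_t+\frac{\sigma'(v)}\mu\,z=U_t-\frac{\sigma'(v)}\mu\,\psi .
\]
All terms lie in $L^2(\R\times(0,T))$, so for almost every $x$ this is a linear
ordinary differential equation in $t$. Its damping coefficient lies in
$[\beta,M/\mu]$. Hence
\[
|z(x,t)|\le e^{-\beta t}|z_0(x)|
+C\int_0^te^{-\beta(t-\tau)}\bigl(|\psi|+|U_t|\bigr)(x,\tau)\,d\tau .
\]
As $\mu\phi_x=z+\psi-\mu V_x$, we obtain \eqref{phix}. By \eqref{grad},
\eqref{basic} and Minkowski's inequality, $\|z_0\|+\|R(t)\|\le C\kappa$.
\end{proof}

\begin{Lem}[Convergence]\label{lemD}
We have $\sup_{t\ge0}\|(\phi,\psi)(t)\|_{H^1}\le C\kappa$, and
$\|(\phi,\psi)(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{Lem}

\begin{proof}
Let $f(t)=\|\psi_x(t)\|^2$. By \eqref{basic}, $\int_0^\infty f\,dt\le C\kappa^2$. By
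\eqref{psix} and Lemma \ref{lemG}, $f'\le C\kappa^2$. Thus $f\le C\kappa^2$ on
$[0,1]$, and
\[
f(t)\le\frac1h\int_{t-h}^tf\,d\tau+C\kappa^2h\qquad(0<h\le t).
\]
The choice $h=1$ completes the $H^1$ bound. Letting $t\to\infty$ and then $h\to0$
shows that $f(t)\to0$. Hence $\|\psi\|_{L^\infty}^2\le\|\psi\|\|\psi_x\|\to0$.
Together with \eqref{grad}, this gives $\|R(t)\|_{L^\infty}\to0$. By \eqref{phix},
\[
\|\phi\|_{L^\infty}^3\le3\int_\R\phi^2|\phi_x|\,dx
\le Ce^{-\beta t}\|\phi\|_{L^\infty}\|\phi\|\,\|z_0\|
+C\|R\|_{L^\infty}\|\phi\|^2\longrightarrow0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Let $(v,u)=(V+\phi,U+\psi)$. By \eqref{mono} and Lemma \ref{lemD},
$|v-a|\le\delta+C\kappa$ everywhere. Under \eqref{small} we have
$\kappa\le\epsilon_0+\epsilon_0^{1/24}$, so we can fix $\epsilon_0\le a/2$ such that
$|v-a|\le a/2$. The stress was not modified on $[0,2a]$, so $(v,u)$ is a global
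solution of the original problem. Lemma \ref{lemD} and \eqref{diff} give
\eqref{conv} and \eqref{bound}.

Let $(\tilde v,\tilde u)$ be another solution of the original problem in the same
class. Then $\|\tilde v(t)-a\|_{L^\infty}$ is continuous in $t$ and initially at
most $a/2$. Suppose it reaches $a$ at a first time $t_*$. On $[0,t_*]$ the pair
$(\tilde v,\tilde u)$ solves the modified problem, so it equals $(v,u)$ there by
Lemma \ref{lemE}. This contradicts $|v-a|\le a/2$. Hence $(\tilde v,\tilde u)$
solves the modified problem for all times and coincides with $(v,u)$.
\end{proof}

\end{document}
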